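# Measuring the Leptonic CP Phase with a Neutrino-Only Beam and No Model of the Energy Response

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a long baseline experiment running with neutrinos only, such as the proposed liquid Argon TPC at Okinoshima, when the flux, the cross section and the energy response are all unknown. We require only that they be common to the muon and electron samples and to a near detector. We determine exactly which oscillation parameters the data can then exclude. The worst-case error on $\sin\delta$ is set by a measured number, the fraction $q$ of muon neutrinos that survive in the same event class. It scales as $\sqrt q$, with a coefficient that cannot be improved. We give explicit bounds valid to all orders in the mixing angles and the matter potential. At Okinoshima, with the other parameters known, $q\le0.04$ separates maximal CP violation from CP conservation for every response. This corresponds to an energy spread of about 170 MeV, at which the second oscillation peak need not be resolved.

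## 1 Introduction

Whether leptons violate CP is a central question raised by the matter dominance of the Universe. A long baseline experiment that addresses it has two tasks:

- to measure the $\nu_\mu\to\nu_e$ rate precisely;
- to show that the observed effect is not produced by its model of neutrino interactions and of the detector.

Badertscher et al. [1] proposed to obtain $\delta\equiv\delta_{CP}$ from the $\nu_e$ spectrum of a neutrino-only run at Okinoshima ($L=658$ km). They found a precision of 20–30°, with a known flux, cross section and resolution. For the result to be credible they required a resolution better than 100 MeV, so that the second peak is visible. Neutrino-only running has recently been projected to give 7–12° at DUNE [2], again with a specified response.

The response is now known to be a serious difficulty. Missing energy and nuclear effects can bias the fitted parameters, even after tuning to near detector data [3–6]. Such studies compare selected models, so they do not bound the bias from a model that was not tried. Agnostic deformations of the electron neutrino cross sections were studied in [7].

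The model-independent tests of [8,9] relax the oscillation framework, but still fold it with an assumed response. The PRISM method [10,11] removes much of the model dependence by combining many off-axis samples. It relies on the simulated flux at each position and on residual corrections from a model.

We keep three-flavour oscillations and let the response be arbitrary. To our knowledge, no bound on $\delta$ valid for every response has been given before.

Several ingredients are known. The $\cos\delta$ term vanishes at the oscillation maximum [12], and misreconstruction fills the disappearance dip [3]. Bi-probability diagrams were introduced in [13]. Convex hulls have been used to remove an unknown distribution from dark matter searches [14].

## 2 A next step beyond response modelling

A class of events can imitate CP violation when its true energies lie away from the oscillation maximum. Muon neutrinos of those energies then survive. The surviving muons therefore limit the size of the imitation, whatever its cause.

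We turn this observation into:

- an exact description of the data that any response can produce, and a sharp square-root law (Section 5);
- explicit inequalities and a test valid for any number of events (Section 6);
- a resolution criterion that is checked on the data themselves (Section 8).

All numbers are evaluated from the formulas given here. No simulation is used.

## 3 The liquid Argon TPC and the event classes

An *event class* is any selection applied in the same way to electron and muon charged current events. An example is a bin of visible energy with cuts on the topology.

Let $dn(E)\ge0$ be the product of flux, cross section and the probability that an event of true energy $E$ enters the class. The expected unoscillated, surviving and appearing counts are

$$N_0=\int dn,\qquad N_\mu=\int P_{\mu\mu}\,dn,\qquad N_e=\int P_{\mu e}\,dn .$$

Writing $\langle\cdot\rangle$ for the average with weight $dn/N_0$, the observables are

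$$q=N_\mu/N_0=\langle P_{\mu\mu}\rangle,\qquad p=N_e/N_0=\langle P_{\mu e}\rangle. \tag{1}$$

We make three assumptions.

1. The same $dn$ enters all three counts. This requires lepton universality and a near detector of the same kind, which sees the same flux shape and measures $N_0$.
2. The true energy lies in a window $W=[E_{\min},30\ {\rm GeV}]$. A floor is available in a calorimeter because undetected particles only lower the visible energy. One places $E_{\min}$ below the class by a margin for instrumental fluctuations. The upper end is the proton energy.
3. The backgrounds are known.

The weight $dn$ is otherwise arbitrary. It may be biased, have long tails or have several peaks.

Departures from these assumptions are easy to propagate. If the weights of the far samples differ from $dn$ by factors within $1\pm\tau$, then $p$ and $q$ change by at most these factors. If a fraction $f$ of the class lies below the floor, they change by at most $f$.

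## 4 Oscillation probabilities at the far location

We take a constant matter potential $V$. Let $s=\sin\theta_{13}$, $c=\cos\theta_{13}$, $C=\cos2\theta_{13}$ and $\mathrm{sinc}\,y=\sin y/y$. With $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ [15], define

$$\Delta=\frac{\Delta m^2_{ee}L}{4E},\qquad \alpha=\frac{\Delta m^2_{21}}{\Delta m^2_{ee}},\qquad \rho=\frac{VL}{2},$$

$$\chi=\alpha\Delta\cos2\theta_{12},\qquad w=\alpha\Delta\sin2\theta_{12},\qquad v=\rho\sin2\theta_{13},\qquad g=\sqrt{v^2+w^2},$$

$$\psi=\Delta+\rho s^2-\chi,\qquad y=\Delta-\rho C,\qquad \kappa=\rho c^2-\chi,\qquad \eta=2s_{23}^2c^2-1 .$$

Both $\Delta$ and $\alpha$ are positive for the normal hierarchy (NH) and negative for the inverted one (IH). The appearance amplitude is described by

$$Z=\mathcal A+\mathcal B\,e^{i(\psi+\delta)},\qquad \mathcal A=s_{23}\sin2\theta_{13}\,\Delta\,\mathrm{sinc}\,y,\qquad \mathcal B=c\,c_{23}\,w. \tag{2}$$

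This is a form of the familiar expansion [16,17]. We need it with a guaranteed error.

**Result 1.** *The exact probabilities obey*

$$\left|\sqrt{P_{\mu e}}-|Z|\right|\le\epsilon_e,\qquad \left|\sqrt{P_{\mu\mu}}-\sqrt{\cos^2\psi+\eta^2\sin^2\psi}\right|\le\epsilon_\mu, \tag{3}$$

*where*

$$\epsilon_e=\frac{sg(g+v)}2+\frac{g^3}6+\frac{w\kappa^2}6,\qquad 
\epsilon_\mu=\frac{g^2}2+sw+s_{23}^2\left[v\sin2\theta_{13}+s^2\left(2|\kappa|+\frac{g^2}2\right)\right].$$

**Derivation.** Use the basis

$$|1\rangle=c_{12}|\nu_1\rangle+s_{12}|\nu_2\rangle,\qquad |2\rangle=c_{12}|\nu_2\rangle-s_{12}|\nu_1\rangle,\qquad |3\rangle=e^{i\delta}|\nu_3\rangle .$$

In it,

$$|\nu_e\rangle=c|1\rangle+s|3\rangle,\qquad |\nu_\mu\rangle=c_{23}|2\rangle+s_{23}e^{-i\delta}\left(c|3\rangle-s|1\rangle\right).$$

Up to a multiple of the identity, $HL$ is real and symmetric, with diagonal

$$(h_1,h_2,h_3)=(2\rho c^2,\ 2\chi,\ 2\Delta+2\rho s^2).$$

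Its only off-diagonal couplings are $g_2=w$ between states 1 and 2, and $g_3=v$ between states 1 and 3.

Let $S(t)=e^{-iHLt}$, which is a symmetric matrix, and let $S^0$ be the diagonal evolution. For $j,k\in\{2,3\}$, Duhamel's formula and unitarity give $|S_{1j}(t)|\le g_jt$. Inserting this bound in Duhamel's formula gives

$$|S_{jk}-S^0_{jk}|\le g_jg_kt^2/2,\qquad |S_{11}-S^0_{11}|\le g^2t^2/2 .$$

One more insertion gives, at $t=1$,

$$\left|S_{1j}+ig_j\,e^{-i(h_1+h_j)/2}\,\mathrm{sinc}\frac{h_j-h_1}{2}\right|\le \frac{g_jg^2}6 .$$

The appearance amplitude is

$$S_{e\mu}=c_{23}(cS_{12}+sS_{23})+s_{23}e^{-i\delta}\left[sc(S_{33}-S_{11})+CS_{13}\right].$$

We insert the leading terms and use $\sin y+\rho C\,\mathrm{sinc}\,y=\Delta\,\mathrm{sinc}\,y$. Up to a phase, this gives $\mathcal Ae^{-i(\psi+\delta)}+\mathcal B\,\mathrm{sinc}\,\kappa$. The remainders add up to at most

$$(c_{23}w+s_{23}v)\left(\frac{g^2}6+\frac{sv}2\right)+\frac{sg^2}2 .$$

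Since $c_{23}w+s_{23}v\le g$ and $|1-\mathrm{sinc}\,\kappa|\le\kappa^2/6$, the first bound follows.

The survival amplitude is

$$S_{\mu\mu}=c_{23}^2S_{22}+s_{23}^2\left(c^2S_{33}+s^2S_{11}-2scS_{13}\right)+\sin2\theta_{23}\cos\delta\,(cS_{23}-sS_{12}).$$

Compare it with $(1-s_{23}^2c^2)S^0_{22}+s_{23}^2c^2S^0_{33}$, whose squared modulus is $\cos^2\psi+\eta^2\sin^2\psi$. The differences are bounded as follows.

- The terms in $S_{22}$, $S_{33}$ and $S_{23}$ contribute at most $(c_{23}w+s_{23}cv)^2/2\le g^2/2$.
- Replacing $S_{11}$ by $S^0_{22}$ costs at most $s_{23}^2s^2(g^2/2+2|\kappa|)$.
- The terms in $S_{13}$ and $S_{12}$ are at most $s_{23}^2v\sin2\theta_{13}$ and $sw$.

Their sum is $\epsilon_\mu$. ∎

Below, $\epsilon_e$ and $\epsilon_\mu$ denote upper bounds over the window. For numerical work we use:

- $L=658$ km and a density of 2.8 g/cm³, so that $\rho=0.178$;
- $\theta_{23}=45^\circ$, as in [1];
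- $\sin^22\theta_{13}=0.085$ and $\sin^2\theta_{12}=0.309$;
- $|\Delta m^2_{ee}|=2.5\times10^{-3}$ eV² and $|\alpha|=0.030$.

Then $v=0.0519$, and $|\kappa|<0.175$ in both of the following windows.

| Class | $E_{\min}$ | bound on $w$ | $\epsilon_e$ | $\epsilon_\mu$ |
|---|---|---|---|---|
| I (first maximum) | 1.0 GeV | 0.0579 | 0.0012 | 0.023 |
| II (second maximum) | 0.37 GeV | 0.1562 | 0.0042 | 0.049 |

## 5 Expected event rates for an arbitrary response

This section uses the exact probabilities and holds for any density profile. For given oscillation parameters, let $\Gamma$ be the plane curve $\{(P_{\mu\mu}(E),P_{\mu e}(E)):E\in W\}$.

**Result 2.**

*(a) A set of classes is compatible with the given parameters if and only if, for each class, $(q,p)$ lies in the convex hull of the curve $\Gamma$ for its window.*

*(b) Suppose $P_{\mu\mu}$ attains its minimum $q_0$ over $W$ at a single interior point $E_0$, with $P''_{\mu\mu}(E_0)>0$. As $q\downarrow q_0$, the attainable values of $p$ form an interval with end points*

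$$P_{\mu e}(E_0)\pm|P'_{\mu e}(E_0)|\sqrt{\frac{2(q-q_0)}{P''_{\mu\mu}(E_0)}}+O(q-q_0). \tag{4}$$

*(c) Suppose a second near sample is available, with a known smooth flux ratio $t(E)$ to the first and $t'(E_0)\neq0$. Then the width of this interval is $O(q-q_0)$.*

**Derivation.** By (1), $(q,p)$ is an average of points of the compact curve $\Gamma$, so it lies in the hull. Conversely, a point of the hull is a finite convex combination of points of $\Gamma$. It is produced by a weight $dn$ made of the corresponding lines, and these are limits of smooth weights. Different classes can be given independent weights, because their sum, the flux times the cross section, is unconstrained. This proves (a).

For (b), put $\xi=\mathrm{sgn}(E-E_0)\sqrt{P_{\mu\mu}-q_0}$. This is a smooth coordinate near $E_0$, and it is bounded away from zero elsewhere in $W$. Hence there is a constant $D$ such that, on all of $W$,

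$$\left|P_{\mu e}-P_{\mu e}(E_0)-\xi\,\frac{dP_{\mu e}}{d\xi}(E_0)\right|\le D\xi^2 .$$

We have $\langle\xi^2\rangle=q-q_0$, and therefore $|\langle\xi\rangle|\le\sqrt{q-q_0}$. Mixtures of the two lines at $\xi=\pm\sqrt{q-q_0}$ attain every value in this range. This gives (4).

For (c), apply the same expansion to $t$. The measured $\langle t\rangle$ then fixes $\langle\xi\rangle$ up to $O(q-q_0)$. ∎

Part (a) settles optimality. If the points lie in the hulls of one CP-conserving parameter set, some response reproduces the Poisson distribution of all the counts. No analysis of these counts that is valid for every response can then reject CP conservation with probability above its significance level.

Part (c) is a minimal version of the PRISM idea [10], with a worst-case error attached.

## 6 CP phase measurement from the depth of the dip

We now make (4) explicit and non-asymptotic. In what follows, upper signs refer to NH and lower signs to IH. The $n$-th *lobe* is the energy range

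$$|x|\le\pi/2,\qquad x=\pm\psi-(n-\tfrac12)\pi .$$

Its centre $x=0$ is the $n$-th disappearance dip. Let $a,b$ be the values of $|\mathcal A|,\mathcal B$ there, and $a',b'$ their derivatives with respect to $x$.

Near the dip, (2) gives $|Z|^2=\mathcal A^2+\mathcal B^2-2|\mathcal A|\mathcal B\sin(\delta\pm x)$. Its value and slope at $x=0$ are

$$p_n=A-B\sin\delta,\qquad K_n=K^{(0)}-K^{(1)}\sin\delta\mp B\cos\delta, \tag{5}$$

with

$$A=a^2+b^2,\quad B=2ab,\quad K^{(0)}=2(aa'+bb'),\quad K^{(1)}=2(a'b+ab').$$

With $\lambda=d\Delta/d\psi=1/(1-\alpha\cos2\theta_{12})$, define

$$F=s_{23}\sin2\theta_{13}\left[|\lambda^2-1|\left(1+\frac\rho3\right)+\frac{2\rho}3\right]+2b',$$

$$M_n^-=F\sqrt{p_n},\qquad M_n^+=M_n^-+G_n,\qquad G_n=\left(|a'|+\sqrt{b^2+b'^2}+F\right)^2 .$$

Among the lobes that meet the window, let $p^+$ and $p^-$ be the largest and smallest $p_n$. Let $K$ and $M^\pm$ be the largest $|K_n|$ and $M_n^\pm$.

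**Result 3.** *For every response, the angle $\gamma\in[0,\pi/2]$ defined by $\sin^2\gamma=\langle\cos^2\psi\rangle$ satisfies*

$$\sin\gamma\le\sqrt q+\epsilon_\mu. \tag{6}$$

*The appearance fraction satisfies*

$$\sqrt{\max(\Lambda_-,0)}-\epsilon_e\ \le\ \sqrt p\ \le\ \sqrt{\Lambda_+}+\epsilon_e, \tag{7}$$

*where*

$$\Lambda_+=p^+\cos^2\gamma+K\sin\gamma\cos\gamma+M^+\sin^2\gamma,$$
$$\Lambda_-=p^-\cos^2\gamma-K\sin\gamma\cos\gamma-M^-\sin^2\gamma .$$

**Derivation.** The triangle inequality for the norm $\langle|\cdot|^2\rangle^{1/2}$, applied to (3), gives (6). It also gives $|\sqrt p-\langle|Z|^2\rangle^{1/2}|\le\epsilon_e$. It remains to bound $\langle|Z|^2\rangle$.

The key fact is that $Z$ nearly solves $Z''+Z=0$ as a function of $x$. Since $\mathcal B$ is linear in $x$, its term contributes $2b'$ in modulus to $Z''+Z$. For the other term,

$$\frac{\mathcal A''+\mathcal A}{s_{23}\sin2\theta_{13}}=(1-\lambda^2)\left(\sin y-\rho C\,\mathrm{sinc}''y\right)+\rho C\left(\mathrm{sinc}''y+\mathrm{sinc}\,y\right),$$

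where the derivatives of sinc are taken with respect to $y$. The representation $\mathrm{sinc}\,y=\int_0^1\cos(ty)\,dt$ gives $|\mathrm{sinc}''|\le1/3$ and $|\mathrm{sinc}''+\mathrm{sinc}|\le2/3$. Hence $|Z''+Z|\le F$.

Variation of constants now gives, in each lobe,

$$Z=Z(0)\cos x+Z'(0)\sin x+r,\qquad |r|\le F(1-\cos x).$$

Squaring,

$$|Z|^2=p_n\cos^2x+K_n\sin x\cos x+R, \tag{8}$$

with $R=2\,\mathrm{Re}[Z(0)^*r]\cos x+|Z'(0)\sin x+r|^2$.

For $|x|\le\pi/2$ we have $2(1-\cos x)\cos x\le\sin^2x$ and $1-\cos x\le|\sin x|$. Also $|Z'(0)|\le|a'|+\sqrt{b^2+b'^2}$. Therefore

$$-M_n^-\sin^2x\le R\le M_n^+\sin^2x .$$

We average (8) over the class. In every lobe $\sin^2x=\cos^2\psi$, so $\langle\sin^2x\rangle=\sin^2\gamma$. By Cauchy–Schwarz, $\langle|\sin x\cos x|\rangle\le\sin\gamma\cos\gamma$. This gives $\Lambda_-\le\langle|Z|^2\rangle\le\Lambda_+$. ∎

Within one lobe, the classes concentrated at $x=\gamma$ or $x=-\gamma$ saturate the last step, so the coefficient $|K_n|$ cannot be lowered. We call a class in one lobe *centred* if $\langle\sin x\cos x\rangle=0$. For such a class the term in $K$ is absent.

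Table 1 lists the coefficients. In addition, $b'=0.01962$ (NH) or $0.01917$ (IH), and we use the upper bounds $F=0.069$, $G_1=0.0155$ and $G_2=0.0352$.

**Table 1.** Coefficients at Okinoshima. The last four columns are in percent.

| Dip | $E$ (GeV) | $a$ | $a'$ | $b$ | $A$ | $B$ | $K^{(0)}$ | $K^{(1)}$ |
|---|---|---|---|---|---|---|---|---|
| 1, NH | 1.315 | 0.22816 | 0.01877 | 0.03074 | 5.300 | 1.403 | 0.977 | 1.011 |
| 1, IH | 1.339 | 0.18357 | −0.01711 | 0.03019 | 3.461 | 1.108 | −0.512 | 0.601 |
| 2, NH | 0.438 | 0.21227 | 0.02412 | 0.09236 | 5.359 | 3.921 | 1.387 | 1.278 |
| 2, IH | 0.447 | 0.19745 | −0.02220 | 0.09041 | 4.716 | 3.570 | −0.530 | 0.356 |

The window of class I lies in the first lobe. Taking the extremes of (7) over the angles allowed by (6) gives Table 2.

For example, take NH, $\sin\delta=0$ and $q\le0.02$. Then $\sin\gamma\le0.1645$ and $K=2.380\%$. Hence $\Lambda_+\le(5.157+0.386+0.085)\%$, and $p\le5.69\%$.

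**Table 2.** Range of $p$ in percent for class I, valid for every response and rounded outwards.

| | $\delta=+90^\circ$ | $\delta=0$ or $180^\circ$ | $\delta=-90^\circ$ |
|---|---|---|---|
| NH, $q\le0.02$ | 3.70–3.95 | 4.67–5.69 | 6.09–7.00 |
| NH, $q\le0.04$ | 3.58–3.95 | 4.38–5.77 | 5.79–7.04 |
| IH, $q\le0.02$ | 2.04–2.58 | 3.02–3.76 | 4.34–4.63 |
| IH, $q\le0.04$ | 1.90–2.65 | 2.83–3.83 | 4.19–4.63 |

In each row the three ranges are disjoint. **For a given hierarchy and $q\le0.04$, no response can make maximal CP violation and CP conservation agree.**

The separation extends to non-maximal phases. Take NH and $q\le0.02$, and suppose the real class is centred. Then (7), without the term in $K$, places $p$ outside the CP-conserving range whenever $|\sin\delta|\ge0.49$. This covers two thirds of the values of $\delta$. Centring is used only to predict the outcome. The range being tested does not assume it.

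**A test with finite statistics.** Let $N_0$ be known from the near detector, and proceed in the manner of [18].

1. From the muon count, obtain an upper limit $q_+$ at confidence $1-\alpha_1$.
2. Compute the CP-conserving range $[p_{\rm lo},p_{\rm hi}]$ for $q\le q_+$.
3. Reject CP conservation if the electron count lies in the lower Poisson tail of probability $\alpha_2/2$ for $p_{\rm lo}$, or in the upper one for $p_{\rm hi}$, with backgrounds included.

Under CP conservation, the range contains the true $p$ whenever $q\le q_+$. The probability of a false discovery is thus at most $\alpha_1+\alpha_2$, for every response and every sample size. Applying the test to each value of $\delta$ gives a confidence set with the same guarantee.

The exposure can be estimated from the Gaussian significance

$$2\sqrt{N_0}\,\left|\sqrt{p+\beta}-\sqrt{p_{\rm edge}+\beta}\right|,$$

where $p_{\rm edge}$ is the nearer end of the CP-conserving range. We take $\beta=0.009$, the average beam $\nu_e$ fraction in [1], and neglect the error on $q$. For NH and $q\le0.02$, a $3\sigma$ result needs about:

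- $N_0=9\times10^3$ for $\delta=+90^\circ$;
- $N_0=1.2\times10^4$ for $\delta=-90^\circ$ with a centred class, for which $p\ge6.41\%$;
- $N_0=4\times10^4$ for $\delta=-90^\circ$ at the lower edge of its range.

For scale, Ref. [1] expects $8.2\times10^4$ unoscillated events summed over all energies. Errors on the flavour ratio and on $s_{23}^2\sin^22\theta_{13}$ must fit inside the gaps of Table 2. These are 15% and 7% in the first row.

## 7 The mass hierarchy and the second maximum

In Table 2, NH with $\delta=+90^\circ$ overlaps IH with CP conservation. Class II can remove this ambiguity without antineutrinos.

For the CP-conserving ranges we allow the whole window, so any amount of feed-down from the first lobe is covered. To predict the outcome for $\delta=\pm90^\circ$, we suppose that the real class lies in the second lobe. Result 3 then gives Table 3.

**Table 3.** Range of $p$ in percent for class II with $q\le0.05$.

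| | $\delta=+90^\circ$ | $\delta=0$ or $180^\circ$ | $\delta=-90^\circ$ |
|---|---|---|---|
| NH | 1.14–1.80 | 3.24–6.96 | 7.50–9.98 |
| IH | 0.70–1.72 | 1.89–6.02 | 7.24–8.54 |

CP conservation thus requires $1.89\%\le p\le6.96\%$ for either hierarchy and any response. All four maximally CP-violating cases fall outside this range.

The second maximum also helps when $\theta_{23}$ is unknown. Equation (3) implies $|\eta|\le\sqrt q+\epsilon_\mu$, so the dip itself limits $\theta_{23}$. To leading order,

$$q=\gamma^2+\eta^2,\qquad \partial A/\partial\eta=(a^2-b^2)/c^2 .$$

By Cauchy–Schwarz, the CP-conserving range then has half-width $\sqrt{K^2+(\partial A/\partial\eta)^2}\,\sqrt q$. In units of $\sin\delta$ and for NH, this is about $4.1\sqrt q$ at the first dip and $1.7\sqrt q$ at the second.

## 8 The required neutrino energy resolution

Consider one lobe and keep the terms up to first order in $\gamma$ in (8), neglecting $\epsilon_e$ and $\epsilon_\mu$. A centred class then differs from the CP-conserving central value by $B|\sin\delta|\cos^2\gamma$. An unknown response can imitate any shift up to $(|K^{(0)}|+B)\sin\gamma\cos\gamma$, and no larger one. To this order, the class can establish CP violation if and only if

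$$|\sin\delta|>k\tan\gamma,\qquad \sin^2\gamma\simeq q,\qquad k=1+\left|\frac{a'}b+\frac{b'}a\right|. \tag{9}$$

For orientation, let the true energies have a small rms spread $\sigma_E$ about the dip energy $E_n$, including the width of the bin. Then $\gamma\simeq(n-\frac12)\pi\,\sigma_E/E_n$.

**First maximum.** The values $q=0.02$ and $0.04$ correspond to about 120 and 170 MeV. A spread of about 200 MeV, which hides the second peak [1], corresponds to $q\approx0.06$. For NH and $q\le0.06$, Result 3 gives:

- $4.14\%\le p\le5.82\%$ under CP conservation;
- $p\le3.95\%$ for $\delta=+90^\circ$;
- $p\ge6.03\%$ for a centred class with $\delta=-90^\circ$.

CP violation can therefore still be certified when the second peak is invisible.

**Second maximum.** Here $q=0.05$ requires about 20 MeV, while 100 MeV fills the dip to $q$ near $1/2$.

To see the effect of such a shallow dip, evaluate (2) for NH and $\delta=180^\circ$ at 0.375 and 0.525 GeV. Both energies have a survival probability near $1/2$. Their appearance probabilities are 6.4% and 0.9%, so CP conservation can produce any $p$ in between. An equal mixture of the same two energies gives 5.1% for $\delta=-90^\circ$ and 1.1% for $\delta=+90^\circ$. Both values lie inside the CP-conserving interval.

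Seeing the second peak is thus not necessary for a result that is independent of the response. What matters is the measured depth of the dip.

## 9 Other baselines

The derivations hold at any baseline. Table 4 gives the coefficient in (9). It approaches one in vacuum, up to the small term $b'/a$. It grows with distance because matter displaces the appearance peak from the disappearance dip.

**Table 4.** The coefficient $k$ for NH and a density of 2.8 g/cm³.

| | Kamioka, 295 km | Okinoshima, 658 km | Korea, 1025 km | DUNE, 1285 km |
|---|---|---|---|---|
| First dip | 1.3 | 1.7 | 2.1 | 2.4 |
| Second dip | 1.1 | 1.4 | 1.6 | 1.7 |

An antineutrino run is covered by $\rho\to-\rho$ and $\delta\to-\delta$, with $|\rho|$ and $|v|$ in the error terms. Its response need not be related to that of the neutrino run.

## 10 Conclusions

The neutrino-only strategy of [1] can establish CP violation without a model of the flux, the cross section or the energy response. The convex hull of the oscillation curve describes exactly what an unknown response can imitate. Near the dip, the resulting error obeys a sharp square-root law in the measured muon survival fraction. Equations (6) and (7) bound this error for the exact three-flavour probabilities in uniform matter.

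The improvement over earlier work is this guarantee. We do not claim a smaller statistical error than fits that assume a response.

The method still needs the electron-to-muon and near-to-far ratios, an energy floor and the backgrounds. The explicit bounds constrain mainly $\sin\delta$, and the tables use fixed values of the other oscillation parameters. Whether a given detector reaches the required dip depth and class size is left open here. Both quantities are measured directly in its own data.

## References

[1] A. Badertscher et al., arXiv:0804.2111.

[2] E. Ciuffoli, arXiv:2608.17676.

[3] P. Coloma and P. Huber, Phys. Rev. Lett. 111, 221802 (2013).

[4] A. M. Ankowski et al., arXiv:1507.08561.

[5] N. M. Coyle, S. W. Li and P. A. N. Machado, arXiv:2502.19467.

[6] S. Dolan, L. Pickering, P. Stowell, C. Wilkinson and C. Wret, arXiv:2605.28671; S. Dolan, J. McKean and L. Munteanu, arXiv:2605.28696.

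[7] J. P. Pinheiro and S. Urrea, arXiv:2604.20956.

[8] T. Schwetz and A. Segarra, arXiv:2106.16099; S. S. Chatterjee, S. Patra, T. Schwetz and K. Sharma, arXiv:2608.15960.

[9] T. Cheng, K. J. Kelly, M. Knobbe and P. A. N. Machado, arXiv:2610.37744.

[10] nuPRISM Collaboration, arXiv:1412.3086.

[11] DUNE Collaboration, arXiv:2103.13910.

[12] V. Barger, D. Marfatia and K. Whisnant, hep-ph/0112119; T. Kajita, H. Minakata and H. Nunokawa, hep-ph/0112345.

[13] H. Minakata and H. Nunokawa, hep-ph/0108085.

[14] G. B. Gelmini, J.-H. Huh and S. J. Witte, arXiv:1707.07019.

[15] H. Nunokawa, S. Parke and R. Zukanovich Funchal, hep-ph/0503283.

[16] A. Cervera et al., hep-ph/0002108; M. Freund, hep-ph/0103300.

[17] E. K. Akhmedov et al., hep-ph/0402175; H. Minakata and S. J. Parke, arXiv:1505.01826.

[18] R. L. Berger and D. D. Boos, J. Am. Stat. Assoc. 89, 1012 (1994).
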